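\documentclass[reqno,12pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\setlist[enumerate]{label=(\roman*)}

\newcommand{\n}[1]{\|#1\|}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cS}{\mathcal S}
\newcommand{\cP}{\mathcal P}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator{\ad}{ad}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

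\title[Orr--Sommerfeld equation for smooth profiles]{Orr--Sommerfeld equation at thresholds and without analyticity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
J\'ez\'equel and Wang identified the inviscid limit of the Orr--Sommerfeld spectrum near regular, non-boundary values of a locally analytic shear profile. We remove these three assumptions in a shrinking neighbourhood of the closed upper half-plane. For smooth profiles with critical points of finite order, unstable eigenvalues accumulate only at resonances of the Rayleigh equation, and if there is no resonance we find the exact asymptotics of the spectral gap. We also show that the finite order condition cannot be dropped, and that the neighbourhood has to shrink.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Fix a real-valued function $U\in C^\infty([a,b])$ and a wave number $\alpha>0$, and write $\Delta=\partial_x^2-\alpha^2$. The normal modes of the shear flow with profile $U$ at Reynolds number $R$ are the solutions of the Orr--Sommerfeld equation
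\begin{equation}\label{eq:os}
P\psi:=i\nu\Delta^2\psi+(U-c)\Delta\psi-U''\psi=0,\qquad \nu=(\alpha R)^{-1},
\end{equation}
that satisfy the no-slip condition $\psi=\psi'=0$ at $a$ and $b$. Put $\epsilon=R^{-1/2}$, so that $\nu=\epsilon^2/\alpha$ throughout, and let $\Sigma_\epsilon$ be the set of $c\in\CC$ for which a non-zero mode exists. The mode is unstable when $c$ lies in $\HH=\{\im c>0\}$. For $\nu=0$, \eqref{eq:os} becomes the Rayleigh equation
\begin{equation}\label{eq:ray}
(U-c)\Delta\psi-U''\psi=0,
\end{equation}
and ``no-slip'' will then mean only $\psi=0$.

J\'ez\'equel and Wang \cite[Theorem 1]{JW} described $\Sigma_\epsilon$, as $\epsilon\to0$, near a real number $c_0$ such that
\begin{enumerate}[label=(H\arabic*)]
\item $c_0$ is a regular value of $U$;
\item $c_0\notin\{U(a),U(b)\}$;
\item $U$ is analytic near $U^{-1}(c_0)$.
\end{enumerate}
They proved that, in a half-strip $(c_0-\delta,c_0+\delta)+i(-\delta,\infty)$, the set $\Sigma_\epsilon$ converges with multiplicities to a discrete set of resonances of \eqref{eq:ray}, with complete expansions in powers of $\epsilon$. The three assumptions are needed to deform $[a,b]$ into a complex curve on which \eqref{eq:ray} is elliptic. Every profile violates (H2) at some $c_0$, so this theorem alone never implies that a flow is stable.

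We work on the real segment and assume none of (H1)--(H3). Analyticity is replaced by estimates on the complex Airy operator and by differentiation along the critical layer. At a wall or a critical point, a rescaling leads to the Orr--Sommerfeld equation for a monomial profile. The key fact is that all these model problems are stable. For critical points this follows from an identity of Arnold type that survives viscosity.

\subsection{Main results}

Let $\psi_3,\psi_4$ solve \eqref{eq:os} with $3$-jets $(0,0,1,0)$ and $(0,0,0,1)$ at $a$. Then $\Sigma_\epsilon$ is the zero set of the entire function
\[
E_\epsilon(c)=\psi_3(b)\psi_4'(b)-\psi_3'(b)\psi_4(b).
\]
We count its elements with their order as zeros. This is their algebraic multiplicity \cite[\S 2]{Na}, which is the one used in \cite{JW}.

For $c\in\overline\HH$, set
\[
Z(c)=\{x\in U^{-1}(c): U'(x)=0\text{ or }x\in\{a,b\}\}.
\]
We call $c$ a \emph{threshold} if $Z(c)\neq\emptyset$, that is, if (H1) or (H2) fails. The set of thresholds is denoted by $\cT$.

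\begin{definition}
Let $c\in\overline\HH$. An $H^1_{\rm loc}$ function $\psi$ on an open subset of $(a,b)\setminus Z(c)$ is \emph{outgoing} if it solves \eqref{eq:ray} off $U^{-1}(c)$ and if, near each $x_0\in U^{-1}(c)$ in its domain,
\begin{equation}\label{eq:out}
\psi''-\frac{U''(x_0)\psi(x_0)}{U'(x_0)(x-x_0)-i0}\in L^2 .
\end{equation}
We say that $c$ is a \emph{resonance}, and write $c\in\cR$, if some non-zero $\psi\in H^1_0(a,b)$ vanishes on $Z(c)$ and is outgoing on $(a,b)\setminus Z(c)$.
\end{definition}

By Hardy's inequality, outgoing means $\Delta\psi=U''\psi\,(U-c-i0)^{-1}$. Thus $\cR\setminus\cT$ consists of the unstable Rayleigh eigenvalues and the generalized embedded eigenvalues of \cite{WZZ}. Under (H1)--(H3) these are the resonances of \cite{JW} that lie in $\overline\HH$, see \cite[\S 7]{JW}.

For $c\in\HH$, let $u_c$ solve \eqref{eq:ray} with $u_c(a)=0$, $u_c'(a)=1$, and put $W(c)=u_c(b)$. We show in \S\ref{sec:regular} that $W$ extends smoothly to $\overline\HH\setminus\cT$, with zero set $\cR\setminus\cT$. The \emph{multiplicity} of a point of $\cR\setminus\cT$ is the order of vanishing of $W$.

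For $x\in[a,b]$, let $n_x$ be the least $k\ge1$ with $U^{(k)}(x)\ne0$. We say that $U$ is of \emph{finite type} if every $n_x$ is finite, as is the case for non-constant analytic profiles. Let $x$ be an endpoint or a critical point with $n=n_x<\infty$, and put $\beta=U^{(n)}(x)/n!$. Let $Y=[0,\infty)$ if $x=a$, $Y=(-\infty,0]$ if $x=b$, and $Y=\R$ otherwise. We define $\Lambda_x$ as the set of $z\in\CC$ for which the model problem
\begin{equation}\label{eq:model}
i\phi''''+(\beta y^n-z)\phi''-(\beta y^n)''\phi=0,\qquad \phi'\in L^2(Y),\qquad \phi=\phi'=0\text{ on }\partial Y
\end{equation}
has a non-zero solution. Multiplicities are defined in \S\ref{sec:exist}.

\begin{theorem}\label{thm:limit}
Let $c_0\in\overline\HH$ and $M>0$, and assume that $n_x<\infty$ for all $x\in Z(c_0)$. Put $n=\max_{x\in Z(c_0)}n_x$, with $n=1$ if $c_0\notin\cT$, and $\theta=n/(n+2)$. There is $\delta>0$ such that the following holds for small $\epsilon$ in
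\[
\Omega_\epsilon=\{c:|c-c_0|<\delta,\ \im c>-M\nu^\theta\}.
\]
\begin{enumerate}
\item If $c_0\notin\cR\cup\cT$, then $\Sigma_\epsilon\cap\Omega_\epsilon=\emptyset$.
\item Let $c_0\in\cR\setminus\cT$ have finite multiplicity $d$. There are numbers $c_1(\epsilon),\dots,c_d(\epsilon)$ tending to $c_0$, whose symmetric polynomials have Taylor expansions to all orders at $\epsilon=0$, such that $\Sigma_\epsilon\cap\Omega_\epsilon$ consists, with multiplicities, of the $c_j(\epsilon)$ lying in $\Omega_\epsilon$. At least one of them lies in $\Omega_\epsilon$, and all of them do if $d=1$ or $c_0\in\HH$.
\item Let $c_0\in\cT\setminus\cR$, and let $\Lambda$ be the union, with multiplicities, of the $\Lambda_x$ with $x\in Z(c_0)$ and $n_x=n$. Then $\Lambda$ is an infinite subset of $\{\im z<0\}$ with finitely many elements $z_1,\dots,z_d$ in $\{\im z>-M\}$. If $\Lambda$ avoids the line $\im z=-M$, then $\Sigma_\epsilon\cap\Omega_\epsilon$ has exactly $d$ elements with multiplicities, namely
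\[
c_j(\epsilon)=c_0+\nu^\theta(z_j+o(1)),\qquad 1\le j\le d .
\]
\end{enumerate}
\end{theorem}

Parts (i) and (ii) apply to every smooth profile. Part (iii) makes global statements possible.

\begin{corollary}\label{cor:gap}
Let $U$ be of finite type.
\begin{enumerate}
\item As $\epsilon\to0$, the sets $\Sigma_\epsilon\cap\overline\HH$ stay bounded and accumulate only on $\cR$.
\item Assume that $\cR=\emptyset$ and let $n=\max_x n_x$. Then
\[
\lim_{\epsilon\to0}\nu^{-\frac n{n+2}}\max_{c\in\Sigma_\epsilon}\im c=\max_x\max_{z\in\Lambda_x}\im z<0,
\]
where $x$ runs over the endpoints and critical points with $n_x=n$. If $U'$ does not vanish, the limit is $-\gamma\min(|U'(a)|,|U'(b)|)^{2/3}$, where $-\gamma$ is the largest imaginary part of a zero of
\begin{equation}\label{eq:wasow}
z\mapsto\int_0^\infty\Ai\big(e^{i\pi/6}(y-z)\big)\dd y .
\end{equation}
\end{enumerate}
\end{corollary}

One would like to have a fixed disk in place of $\Omega_\epsilon$, and no condition at all on $U$. The next two theorems rule out both.

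\begin{theorem}\label{thm:necessary}
Let $U$ be smooth, let $\mu$ be the image of Lebesgue measure on $[a,b]$ under $U$, and let $c_0\in\R$, $\delta>0$. If
\[
\liminf_{\epsilon\to0}\ \epsilon\,\#\{c\in\Sigma_\epsilon:|c-c_0|<\delta\}=0,
\]
then $\mu$ has a real-analytic density on $(c_0-\delta,c_0+\delta)$. In particular \textup{(H1)} holds, and so do \textup{(H2)} and \textup{(H3)} if $U^{-1}(c_0)$ is a single point.
\end{theorem}

Hence, for a strictly monotone profile, the conclusion of \cite[Theorem 1]{JW} holds at $c_0$ if and only if (H1)--(H3) do.

\begin{theorem}\label{thm:flat}
For every $\alpha>0$ there is an even $U\in C^\infty([-1,1])$, with $U''(x)>0$ for $x\neq0$, such that $\cR=\emptyset$ but $\Sigma_{\epsilon}\cap\HH\ne\emptyset$ for a sequence of $\epsilon$ tending to $0$.
\end{theorem}

\begin{remark}
We do not count the eigenvalues near a resonance that is a threshold or has infinite multiplicity. Corollary \ref{cor:gap}(i) allows such resonances. We also obtain no rate in Theorem \ref{thm:limit}(iii). Finally, $\alpha$ is fixed: when $\alpha\to0$ with $\epsilon$, flows that are stable for the Rayleigh equation can have unstable modes \cite{GGN}.
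\end{remark}

\subsection{Context}

The classical asymptotic theory of \eqref{eq:os}, including wall and centre modes, is presented in \cite{DR}. Shkalikov \cite{Sh} describes the limiting spectrum for some classes of analytic profiles.

Stability at large $R$ in the absence of resonances is known for several classes of flows. Monotone profiles are treated in \cite{AH21,CWZ,AH25} and, without walls, in \cite{Ji}. Symmetric profiles of Poiseuille type are treated in \cite{AH22}. Beekie, Chen and Jia \cite{BCJ} treat periodic profiles with two non-degenerate critical points. These works give resolvent or damping estimates that we do not pursue, and they contain Theorem \ref{thm:limit}(i) in their settings, at least for small $M$. Our results allow walls together with any number of critical points of any finite order, cover real resonances, and locate the eigenvalues.

The closest result to Theorem \ref{thm:limit}(iii) is due to Almog and Helffer \cite{AH26}. Assuming that $U'(a)>0$ and $U>U(a)$ on $(a,b]$, they construct an eigenvalue attached to the highest zero of \eqref{eq:wasow}, with an error bound that is uniform for bounded $\alpha$. In view of \cite{JW}, they conjecture that this mode gives the spectral gap of a monotone flow without Rayleigh eigenvalues. Corollary \ref{cor:gap}(ii) proves this for each fixed wave number, the relevant wall being the one with the smaller shear.

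For scalar operators, the exponent $n/(n+2)$ is familiar from enhanced dissipation \cite{BC}, and eigenvalues near a non-degenerate critical value are described in \cite{Hi}. Spectrum-free regions whose size depends on the regularity of the coefficients appear in \cite{DSZ,Xi}.

Several of our tools are borrowed. Compactness and rescaling arguments near critical points were used for \eqref{eq:ray} in \cite{WZZ}. The derivative along the critical layer and the favourable sign of $U''/(U-c)$ near a critical point are used in \cite{BCJ} and in earlier works cited there. The boundary layer construction is that of Vishik and Lyusternik \cite{VL}, as in \cite{JW}. The quadratic form in \S\ref{sec:stable} is Arnold's \cite{Ar}. Grushin problems and the counting of zeros through subharmonic functions are standard, see \cite{Sj}.

\subsection{Structure of the paper}

Local estimates are collected in \S\ref{sec:tech}. Parts (i) and (ii) of Theorem \ref{thm:limit} are proved in \S\ref{sec:regular}. We study \eqref{eq:model} in \S\ref{sec:model}, and deduce part (iii) and Corollary \ref{cor:gap} in \S\ref{sec:threshold}. Theorem \ref{thm:necessary} is proved in \S\ref{sec:necessary}. Examples, including that of Theorem \ref{thm:flat}, are given in \S\ref{sec:examples}.

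\section{Local estimates}\label{sec:tech}

The estimates of this section will also be applied to rescaled equations. We therefore let $I$ be any compact interval and let $U$ vary in a bounded set of real functions in $C^\infty(I)$. The parameters $\alpha\ge0$ and $c$ are bounded, and $\nu\in[0,1]$. Constants are uniform in these data, and $\n{\cdot}$ is the $L^2$ norm. For smooth $\psi$ we write
\[
f=P\psi,\qquad\omega=\Delta\psi,\qquad A=i\nu\Delta+U-c,\qquad\text{so that } A\omega=f+U''\psi .
\]

\subsection{The elliptic region}

\begin{lemma}\label{lem:ell}
Assume that on $I$ the distance from $U-c$ to $i[0,\infty)$ is bounded below, and let $I'\subset I$ be a compact interval. If $I'$ lies in the interior of $I$, then for integers $s\ge0$
\begin{equation}\label{eq:ell}
\n{\psi}_{H^{s+2}(I')}+\nu\n{\psi}_{H^{s+4}(I')}\le C\big(\n f_{H^s(I)}+\n\psi_{H^1(I)}\big).
\end{equation}
If $\psi$ satisfies the no-slip condition at each endpoint of $I$ that lies in $I'$, then
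\begin{equation}\label{eq:wall}
\n\psi_{H^1(I')}\le C\big(\n f_{H^{-1}(I)}+\n\psi_{L^2(I)}+\nu^{1/2}\n\psi_{H^1(I)}\big).
\end{equation}
\end{lemma}

\begin{proof}
The symbol $p=U-c-i\nu(\xi^2+\alpha^2)$ of $A$ satisfies $|p|\ge(1+\nu\xi^2)/C$, and $(1+\nu\xi^2)/p$ is bounded in $S^0_{1,0}$ uniformly in $\nu$. The usual parametrix thus bounds $\n\omega_{H^s(I')}+\nu\n\omega_{H^{s+2}(I')}$ by $\n{A\omega}_{H^s}+\n\omega_{H^{-1}}$ on a slightly larger interval. Induction on $s$ gives \eqref{eq:ell}.

The estimate \eqref{eq:wall} is local. On a short interval there is a unit complex number $\zeta$ such that $\re(\zeta(U-c))$ and $\re(-i\zeta)$ are at least $1/C$. Let $\chi$ be a real cutoff supported there, which may be non-zero at a no-slip endpoint. Integrating by parts in $-\re\big(\zeta\int f\chi^4\bar\psi\big)$ gives
\[
\nu\n{\chi^2\psi''}^2+\n{\chi^2\psi'}^2\le C\big(\n f_{H^{-1}}+\n\psi\big)\big(\n{\chi^2\psi'}+\n\psi\big)+C\nu\n{\chi^2\psi''}\n\psi_{H^1},
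\]
and Young's inequality concludes.
\end{proof}

\subsection{The critical layer}

Fix $M>0$ and assume that
\begin{equation}\label{eq:h}
\eta:=\im c\ge-M\nu^{1/3},\qquad h:=\nu^{1/3}+|\eta|>0 .
\end{equation}
For real $\sigma$, bounded and bounded away from $0$, put
\[
H(x)=i\int_0^\infty e^{-i\sigma tx}m(t)\dd t,\qquad m(t)=e^{-\eta t-\nu\sigma^2t^3/3}.
\]
Then $(i\nu\partial_x^2+\sigma x-i\eta)H=1$. The function $m$ is unimodal and $m(t)\le Ce^{-ht}$. A direct bound and one integration by parts give
\begin{equation}\label{eq:H}
(h+|x|)|H|\le C,\qquad \nu|H'|\le C\nu h^{-2}\le C .
\end{equation}

\begin{lemma}\label{lem:layer}
Assume \eqref{eq:h}. Let $U(x_c)=\re c$, with $\sigma=U'(x_c)$ bounded away from $0$. Let $r>0$ be small and fixed, and let $J\subset J'\subset I$ be the intervals of centre $x_c$ and radii $r/2$ and $r$. Put $N=\n\psi_{H^1(J')}+\n f_{L^2(J')}$. Then, for small $\nu$,
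\begin{equation}\label{eq:graph}
\n{(U-c)\psi''}_{L^2(J)}+\nu\n\psi_{H^4(J)}\le CN .
\end{equation}
Moreover, on $J$ we have $\omega=U''(x_c)\psi(x_c)H(\cdot-x_c)+w_1+w_2$, with
\[
\n{w_1}_{L^2}\le CN,\qquad\n{w_2}_{L^1}\le Ch^{-1/2}\n f_{L^2(J')}.
\]
\end{lemma}

\begin{proof}
Take $x_c=0$, and put $\rho=h+|x|$ and $A_0=i\nu\partial_x^2+\sigma x-i\eta$. The complex Airy operator $-\partial_y^2\pm iy$, with domain $\{w\in H^2(\R):yw\in L^2\}$, is maximal accretive and has empty spectrum \cite[Chapter 14]{He}. Hence, for real $\zeta$ bounded below,
\[
\n{w''}+\n{yw}+(1+|\zeta|)\n w\le C\n{(-\partial_y^2\pm iy+\zeta)w}.
\]
The scaling $x=(\nu/|\sigma|)^{1/3}y$ shows that $A_0$ is invertible on $L^2(\R)$, with $\rho A_0^{-1}$ and $\nu\partial_x^2A_0^{-1}$ uniformly bounded. For $\nu=0$ this is obvious.

On $J'$, the operator $A-A_0$ is multiplication by a function that is $\cO(x^2+\nu)$, hence $\cO(r+\nu^{2/3})\rho$. So $\tilde A=A_0+1_{J'}(A-A_0)$ satisfies the same bounds as $A_0$. It equals its transpose, so $\tilde A^{-1}\rho$ is uniformly bounded too.

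Let $\chi$ be equal to $1$ on $J$ and supported in the interior of $J'$. Then
\[
\tilde A(\chi\omega)=\chi f+\chi U''\psi+i\nu[\partial_x^2,\chi]\omega .
\]
The last term is supported in $|x|\ge r/2$, and is $\cO(N)$ in $L^2$ by \eqref{eq:ell}. This proves \eqref{eq:graph}. With $\lambda=U''(0)\psi(0)$, we also have $\tilde A(\chi\omega-\lambda\chi H)=F+\chi f$, where
\[
F=\chi(U''\psi-\lambda)+i\nu[\partial_x^2,\chi](\omega-\lambda H)-\lambda\chi(A-A_0)H .
\]
Hardy's inequality and \eqref{eq:H} give $\n{F/\rho}\le CN$. We take $w_1=\tilde A^{-1}F$ and $w_2=\tilde A^{-1}(\chi f)$, and use $\n{w_2}_{L^1}\le\n{1/\rho}\n{\rho w_2}$.
\end{proof}

We can now pass to the inviscid limit.

\begin{lemma}\label{lem:compact}
Let $U_k\to U$ in $C^\infty(I)$, $\alpha_k\to\alpha$, $\nu_k\to0$ and $c_k\to c$, with \eqref{eq:h} for each $k$. Assume that $U^{-1}(c)$ consists of interior points where $U'\ne0$, and let $K$ be a neighbourhood of it. Let $\psi_k$ be smooth and converge weakly to $\psi$ in $H^1(I)$. Assume that $f_k=P_k\psi_k$ converges to $f$ in $H^{-1}(I)$, and that $\n{f_k}_{L^2(K)}=o(h_k^{1/2})$.

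Then $(U-c)\Delta\psi-U''\psi=f$, and \eqref{eq:out} holds at each point of $U^{-1}(c)$. If $\psi=0$, then $\psi_k\to0$ in $H^1(I')$ for every compact interval $I'\subset I$ such that the $\psi_k$ satisfy the no-slip condition at the endpoints of $I$ lying in $I'$.
\end{lemma}

\begin{proof}
The equation passes to the limit in distributions. Let $x_0\in U^{-1}(c)$ and choose $x_k\to x_0$ with $U_k(x_k)=\re c_k$. By dominated convergence on the Fourier side, $H_k(\cdot-x_k)$ tends to $(U'(x_0)(x-x_0)-i0)^{-1}$ in $H^{-1}(\R)$. In Lemma \ref{lem:layer}, $w_1$ is bounded in $L^2$ and $w_2\to0$ in $L^1\subset H^{-1}$. This gives \eqref{eq:out}. It also shows that $\psi_k''$ is precompact in $H^{-1}$ near $x_0$, so that $\psi_k\to\psi$ in $H^1$ there. If $\psi=0$, then $f=0$, and away from $U^{-1}(c)$ we may use \eqref{eq:wall} because $\im c\ge0$.
\end{proof}

\begin{remark}\label{rem:uc}
An outgoing function on an interval is zero if it vanishes on an open subinterval. Indeed, suppose it vanishes on one side of $x_0\in U^{-1}(c)$. By \eqref{eq:out} it is $H^2$ near $x_0$, so $\psi(x_0)=\psi'(x_0)=0$. The bound $|\psi''|\le C|\psi|/|x-x_0|\le C\sup|\psi'|$ then forces $\psi=0$ near $x_0$.
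\end{remark}

\subsection{Profiles close to a monomial}

The last estimate connects the two scales present at a threshold.

\begin{lemma}\label{lem:neck}
Given $n\ge1$ and real $\beta\ne0$, there is $\tau>0$ with the following property. Let $J\subset(0,\infty)$ be an open interval, possibly unbounded, on which
\[
|\partial_x^j(U-c-\beta x^n)|\le\tau x^{n-j}\quad(j=0,1,2),\qquad\nu\le\tau x^{n+2},\qquad\alpha x\le\tau .
\]
No other bound on $U$ or $c$ is assumed. Put $w=1/(\beta x^n)$ and $\n u_*^2=\n{u'}^2+\nu\n{|w|^{1/2}u''}^2$. Then the form $\int Pu\,\bar v\,w$ on $C_c^\infty(J)$ is bounded for $\n\cdot_*$, and
\[
\Big|\int Pu\,\bar u\,w\dd x\Big|\ge\tfrac12\n u_*^2 .
\]
\end{lemma}

\begin{proof}
With $V=U-c$, the quantities $Vw-1$, $x(Vw)'$, $x^2V''w-n(n-1)$ and $\nu w/x^2$ are $\cO(\tau)$. Integrate by parts once in $Vwu''\bar v$ and twice in $\nu wu''''\bar v$, and use Hardy's inequality $\n{u/x}\le2\n{u'}$. This gives boundedness, and
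\[
\int Pu\,\bar u\,w=-\n{u'}^2-n(n-1)\n{u/x}^2+i\nu\int w|u''|^2+\cO(\tau^{1/2})\n u_*^2 .
\]
The sum of the first three terms has modulus at least $\n u_*^2/\sqrt2$.
\end{proof}

\section{Inviscid limit away from thresholds}\label{sec:regular}

In this section $c_0\in\overline\HH\setminus\cT$. We replace $E_\epsilon$ by a bounded function $D_\epsilon$ with the same zeros, bound all its derivatives, and then expand it in powers of $\epsilon$.

Let $B$ be the open square of centre $c_0$ and half-side $\delta<1$, with $\delta<\frac12\im c_0$ if $c_0\in\HH$. For $\epsilon\ge0$ put $B_\epsilon=B\cap\{\im c>-M\nu^{1/3}\}$. We shrink $\delta$ finitely many times without comment.

\subsection{A Grushin problem}

Choose $a<a'<b'<b$ with $U^{-1}(c_0)\subset(a',b')$, and a compact neighbourhood $K\subset(a',b')$ of $U^{-1}(c_0)$. Let $v_c$ solve \eqref{eq:ray} on $[b',b]$ with $v_c(b)=0$, $v_c'(b)=1$. This function, and $u_c$ on $[a,a']$, are holomorphic in $c$ near $c_0$. Choose $g_a\in C_c^\infty(a,a')$ and $g_b\in C_c^\infty(b',b)$ such that
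\[
e(c)=\int u_cg_a\dd x\cdot\int\frac{v_cg_b}{U-c}\dd x
\]
does not vanish on $B$. Given $f$ and $p\in\CC$, we look for $\psi$ and $s\in\CC$ with
\begin{equation}\label{eq:grushin}
P\psi=f+sg_b,\qquad\int\psi g_a\dd x=p,\qquad\psi\text{ no-slip at $a$ and $b$}.
\end{equation}

\begin{proposition}\label{prop:grushin}
For $\delta,\epsilon_0$ small, $0\le\epsilon\le\epsilon_0$, $c\in B_\epsilon$ and smooth $f$, the problem \eqref{eq:grushin} has a unique solution, and
\[
\n\psi_{H^1}+|s|\le C\big(\n f_{H^{-1}(a,b)}+h^{-1/2}\n f_{L^2(K)}+|p|\big).
\]
\end{proposition}

\begin{proof}
Consider first the limit problem, in which $\nu=0$, $c=c_0$, $\psi\in H_0^1$ and \eqref{eq:out} is imposed. Take $f=0$ and $p=0$. On $[a,a']$, $\psi$ is a multiple of $u_{c_0}$, hence zero. By Remark \ref{rem:uc}, $\psi=0$ on $[a,b']$. On $[b',b]$ we have, for $c=c_0$,
\begin{equation}\label{eq:wronsk}
(\psi'v_c-\psi v_c')'=s\,\frac{g_bv_c}{U-c}.
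\end{equation}
Integration gives $s=0$, and then $\psi=0$. So the limit problem has at most one solution.

If the estimate failed for all $\delta,\epsilon_0,C$, there would be solutions with $(\epsilon_k,c_k)\to(0,c_0)$, $\n{\psi_k}_{H^1}+|s_k|=1$ and right-hand side tending to $0$. By Lemma \ref{lem:compact}, any weak limit of $(\psi_k,s_k)$ solves the homogeneous limit problem, so it is zero. The same lemma then gives strong convergence, a contradiction. Existence follows from uniqueness, since \eqref{eq:grushin} reduces to a square linear system.
\end{proof}

Let $D_\epsilon(c)$ be the value of $s$ for $f=0$ and $p=1$. It is holomorphic on $B_\epsilon$. For $\epsilon>0$, Cramer's rule in the unknowns $(\psi''(a),\psi'''(a),s)$ shows that $D_\epsilon$ is $E_\epsilon$ divided by a non-vanishing holomorphic function. For $\epsilon=0$, we have $\psi=u_c/\int u_cg_a$ on $[a,b']$, and \eqref{eq:wronsk} gives
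\begin{equation}\label{eq:D0}
D_0(c)=W(c)/e(c).
\end{equation}

\subsection{Derivatives in $c$}

We will use the following fact three times.

\begin{lemma}\label{lem:integrate}
Let $\epsilon\geq 0$ and $p\ge0$, and let $F$ be holomorphic on $B_\epsilon$ with $|F^{(k)}|\le A_kh^{-p-k/2}$ for all $k$. Then $|F^{(m)}|\le C\max_{k\le 2m+2p+3}A_k$ on $B_\epsilon$, with $C$ independent of $F$ and $\epsilon$.
\end{lemma}

\begin{proof}
We may assume that $c_0\in\R$ and $\im c<\delta/2$, as otherwise $h$ is bounded below. Apply Taylor's formula of order $k=\lceil m+2p+2\rceil$ to $F^{(m)}$ on the vertical segment from $\re c+i\delta/2$ to $c$. At height $t$ we have $t-\im c\le C(\nu^{1/3}+|t|)$. Since $k-1\ge p+(m+k)/2$, the integrand of the remainder is at most $CA_{m+k}$.
\end{proof}

\begin{lemma}\label{lem:smooth}
For each $k$, $\partial_c^kD_\epsilon$ is bounded on $B_\epsilon$, uniformly in $0\le\epsilon\le\epsilon_0$.
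\end{lemma}

\begin{proof}
Choose a smooth $X$, supported in $K$, with $XU'=1$ near $U^{-1}(c_0)$, and put $\Gamma=\partial_c+X\partial_x$. For a compact interval $K'$ with $[a',b']\subset K'\subset(a,b)$, set
\[
\n\phi_{K'}=\n\phi_{H^1(a,b)}+\n{(U-c)\phi''}_{L^2(K')}+\nu\n\phi_{H^4(K')}.
\]
By \eqref{eq:ell} and \eqref{eq:graph}, for any neighbourhood $K''$ of $K'$,
\begin{equation}\label{eq:Knorm}
\n\phi_{K'}\le C\big(\n\phi_{H^1(a,b)}+\n{P\phi}_{L^2(K'')}\big).
\end{equation}
The function $\Gamma(U-c)=XU'-1$ vanishes near $U^{-1}(c_0)$, so it is $U-c$ times a smooth function. Hence each iterated commutator $\ad_\Gamma^jP$ has the form $\nu L_4+(U-c)L_2+L_0$, where $L_m$ is a differential operator in $x$ of order $m$ with uniformly smooth coefficients. Outside $K$ it equals $-\Delta$ for $j=1$ and $0$ for $j\ge2$. Therefore, for $j\ge1$,
\begin{equation}\label{eq:ad}
\n{(\ad_\Gamma^jP)\phi}_{H^{-1}(a,b)}+\n{(\ad_\Gamma^jP)\phi}_{L^2(K')}\le C\n\phi_{K'} .
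\end{equation}
Let $\psi$ be the solution defining $D_\epsilon$. For $k\ge1$, the pair $(\Gamma^k\psi,\partial_c^kD_\epsilon)$ solves \eqref{eq:grushin} with
\[
p=0,\qquad f=-\sum_{j=1}^k\binom kj(\ad_\Gamma^jP)\Gamma^{k-j}\psi .
\]
By induction on $k$, Proposition \ref{prop:grushin}, \eqref{eq:Knorm} and \eqref{eq:ad} give $\n{\Gamma^k\psi}_{K'}+|\partial_c^kD_\epsilon|\le C_{k,K'}h^{-k/2}$ for every $K'$. Now apply Lemma \ref{lem:integrate}.
\end{proof}

By \eqref{eq:D0}, $W$ is thus smooth up to the real axis near $c_0$. Let us check that $W(c_0)=0$ if and only if $c_0\in\cR$. Letting $c\to c_0$ with $\epsilon=0$, Lemma \ref{lem:compact} yields a solution $\psi$ of the limit problem with $f=0$, $p=1$ and $s=D_0(c_0)$. If $s=0$, then $c_0\in\cR$. Conversely, if $c_0\in\cR$, there is a non-zero solution with $f=0$ and $s=0$. By uniqueness, its $p$ is non-zero and it equals $p\psi$, so $D_0(c_0)=0$.

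\subsection{Expansion in $\epsilon$}

We first work in $\HH$ and allow losses in $\eta=\im c$.

\begin{lemma}\label{lem:VL}
There are holomorphic functions $d_j$ on $B_0$, with $d_0=D_0$, and constants $C_N$ such that for all $N$, $c\in B_0$ and $\epsilon\le\epsilon_0$,
\[
S_N:=D_\epsilon-\sum_{j<N}\epsilon^jd_j\quad\text{satisfies}\quad|S_N(c)|\le C_N\epsilon^N\eta^{-C_N}.
\]
\end{lemma}

\begin{proof}
Let $q=\sqrt{i\alpha(U-c)}$ with $\re q>0$. At $a$ and $b$, $\re q$ is bounded below. In the variable $t=(x-a)/\epsilon$, Taylor's formula gives $\epsilon^2P\sim\sum_m\epsilon^m\mathcal B_m^a$, where the $\mathcal B_m^a$ have polynomial coefficients and
\[
\mathcal B_0^a=i\alpha^{-1}\partial_t^2(\partial_t^2-q(a)^2).
\]
This operator maps $\CC[t]e^{-q(a)t}$ onto itself, with kernel $\CC e^{-q(a)t}$. The same holds at $b$ with $t=(b-x)/\epsilon$.

We define $\psi_j,d_j,\phi_j^a,\phi_j^b$ inductively, terms of negative index being zero. First solve
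\begin{gather*}
((U-c)\Delta-U'')\psi_j=d_jg_b-i\alpha^{-1}\Delta^2\psi_{j-2},\qquad\textstyle\int\psi_jg_a=\delta_{j0},\\
\psi_j(a)=-\phi^a_{j-1}(0),\qquad\psi_j(b)=-\phi^b_{j-1}(0),
\end{gather*}
by subtracting an affine function and using Proposition \ref{prop:grushin} with $\epsilon=0$. Then, for $*\in\{a,b\}$, let $\phi_j^*\in\CC[t]e^{-q(*)t}$ solve
\[
\sum_{m\le j}\mathcal B_m^*\phi^*_{j-m}=0,\qquad(\phi_j^a)'(0)=-\psi_j'(a),\qquad(\phi_j^b)'(0)=\psi_j'(b).
\]
We have $|U-c|\ge\eta$ and $h\ge\eta$. By induction, $d_j$, each Sobolev norm of $\psi_j$ and the coefficients of $\phi_j^*$ are bounded by powers of $1/\eta$.

Let $\chi_a,\chi_b$ be cutoffs equal to $1$ near $a$ and $b$ respectively, with small supports disjoint from that of $g_a$. The function
\[
\sum_{j\le N}\epsilon^j\Big(\psi_j(x)+\epsilon\chi_a(x)\phi_j^a\big(\tfrac{x-a}\epsilon\big)+\epsilon\chi_b(x)\phi_j^b\big(\tfrac{b-x}\epsilon\big)\Big)
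\]
satisfies the no-slip condition up to $\cO(\epsilon^{N+1}\eta^{-C})$. After correction by a cubic polynomial, it solves \eqref{eq:grushin} with $s=\sum_{j\le N}\epsilon^jd_j$ and $\n f_{L^\infty}+|p-1|=\cO(\epsilon^N\eta^{-C})$. Proposition \ref{prop:grushin} gives the estimate. By induction, $d_j$ is then a locally uniform limit of holomorphic functions.
\end{proof}

Lemma \ref{lem:smooth} removes the losses.

\begin{proposition}\label{prop:taylor}
For each $k$, the function $\epsilon\mapsto\partial_c^kD_\epsilon(c_0)$ has a Taylor expansion to all orders at $0$, with constant term $\partial_c^kD_0(c_0)$.
\end{proposition}

\begin{proof}
After halving $\delta$, Cauchy's estimates give
\begin{equation}\label{eq:cauchy}
|\partial_c^kS_N|\le C_{N,k}\,\epsilon^N\eta^{-C_N-k}\quad\text{on }B_0 .
\end{equation}
This settles the case $c_0\in\HH$, so let $c_0\in\R$. By \eqref{eq:cauchy} and Lemma \ref{lem:smooth}, the polynomial $\epsilon\mapsto\sum_{j<N}\epsilon^j\partial_c^kd_j(c)$ is bounded on $[0,\epsilon_0\eta^{(C_N+k)/N}]$, uniformly in $c$. Its coefficients therefore satisfy $|\partial_c^kd_j|\le C\eta^{-j(C_N+k)/N}$. Taking $N=2j+1$ and applying Lemma \ref{lem:integrate} on $B_0$, we see that all derivatives of $d_j$ are bounded.

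It follows that, for every $N$, all derivatives of $S_N$ are bounded uniformly in $\epsilon$. The geometric mean of this bound and \eqref{eq:cauchy} is $|\partial_c^kS_N|\le C\epsilon^{N/2}\eta^{-C_N/2-k/2}$. Lemma \ref{lem:integrate} gives $\partial_c^kS_N=\cO(\epsilon^{N/2})$ on $B_0$, and at $c_0$ by continuity. Since $N$ is arbitrary, we are done.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:limit}\textup{(i)} and \textup{(ii)}]
We use the above with $M+1$ in place of $M$, and write $w=c-c_0$. Let $d$ be the order of $D_0$ at $c_0$, so that $d=0$ in case (i). The set $B_\epsilon$ is convex, so Lemma \ref{lem:smooth} and Proposition \ref{prop:taylor} give
\[
D_\epsilon(c)=\lambda w^d+\cO(\epsilon+|w|^{d+1}),\qquad\lambda\ne0 .
\]
For small $\delta$ this proves (i). In case (ii), it shows that all zeros in $B_\epsilon$ satisfy $w=\cO(\epsilon^{1/d})$.

The expansions of the $\partial_c^kD_\epsilon(c_0)/k!$ define a series in $\CC[[w,\epsilon]]$. By the formal Weierstrass preparation theorem, it is the product of a unit and a polynomial $w^d+\sum_{j<d}a_j(\epsilon)w^j$ with $a_j\in\epsilon\CC[[\epsilon]]$. By Borel's lemma there is a monic polynomial $Q_\epsilon(w)$ whose coefficients have these expansions. Its roots are $\cO(\epsilon^{1/d})$. Given $N$, let $G$ be a truncation of the unit to a high enough order. Taylor's formula and Lemma \ref{lem:smooth} give
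\begin{equation}\label{eq:prep}
D_\epsilon=GQ_\epsilon+\cO(\epsilon^N)\quad\text{on }B_\epsilon\cap\{|w|\le\epsilon^{1/(2d)}\},
\end{equation}
and likewise for the first derivatives in $w$.

Choose $M_\epsilon\in[M,M+\frac12]$ such that the line $\im c=-M_\epsilon\nu^{1/3}$ is at distance at least $\nu^{1/3}/(8d)$ from $c_0+Q_\epsilon^{-1}(0)$. Let $O_\epsilon$ be the part of the disk $|w|<\epsilon^{1/(2d)}$ above this line. On $\partial O_\epsilon$ we have $|Q_\epsilon|\ge\epsilon^d$, so \eqref{eq:prep} gives
\[
D_\epsilon'/D_\epsilon=Q_\epsilon'/Q_\epsilon+G'/G+\cO(\epsilon^{N-2d}).
\]
Integrate this against $w^m$ over $\partial O_\epsilon$. We find that $D_\epsilon$ and $Q_\epsilon$ have the same number of zeros in $O_\epsilon$, and that the power sums of these zeros agree up to $\cO(\epsilon^\infty)$.

Let the $c_j(\epsilon)$ be the zeros of $D_\epsilon$ in $O_\epsilon$, together with the points of $c_0+Q_\epsilon^{-1}(0)$ outside $O_\epsilon$. The latter lie below the line, hence outside $\Omega_\epsilon$. By Newton's identities, the coefficients of $\prod_j(w+c_0-c_j(\epsilon))$ and of $Q_\epsilon(w)$ agree up to $\cO(\epsilon^\infty)$, which gives the Taylor expansions. Finally $\sum_jc_j(\epsilon)=dc_0+\cO(\epsilon)$. So some $c_j(\epsilon)$ has imaginary part at least $-C\epsilon$, and lies in $\Omega_\epsilon$.
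\end{proof}

\section{The model problems}\label{sec:model}

Fix $n\ge1$ and a real $\beta\ne0$, and put $N=n(n-1)$. Let $Y$ be $\R$, $[0,\infty)$ or $(-\infty,0]$, with $Y\neq\R$ if $n=1$. For $\kappa\ge0$ consider
\[
\cP=i\kappa\partial_y^4+V\partial_y^2-V'',\qquad V=\beta y^n-z .
\]
A solution is \emph{admissible} if $\phi'\in L^2(Y)$, if it satisfies the no-slip condition on $\partial Y$, and, when $\kappa=0$, if it is outgoing. We show that these problems are stable, and then that they have infinitely many eigenvalues when $\kappa>0$.

We need the behaviour of solutions at infinity. For $\kappa>0$, the formal solutions at $\pm\infty$ are two series with leading terms $y^n$ and $y^{1-n}$, and two exponential solutions. The exponents of the latter have leading terms $\pm\int(i\beta y^n/\kappa)^{1/2}\dd y$, whose real parts are non-zero. Along a ray, formal solutions are the asymptotic expansions of true solutions, and these expansions can be differentiated \cite[Theorem 19.1]{Wa65}. So the solutions with $\phi'\in L^2$ near $\pm\infty$ form a two-dimensional space $\cS^\pm(z)$, and if $n\ge2$ they satisfy
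\begin{equation}\label{eq:decay}
\phi^{(j)}(y)=\cO(|y|^{1-n-j}).
\end{equation}
For $\kappa=0$, the solutions near $\pm\infty$ are spanned by $V$ and $V\int_y^{\pm\infty}V^{-2}$, so \eqref{eq:decay} holds as well.

\subsection{Stability}\label{sec:stable}

\begin{proposition}\label{prop:stable}
If $\im z\ge0$ and $(\kappa,z)\ne(0,0)$, then $\cP\phi=0$ has no non-zero admissible solution.
\end{proposition}

\begin{proof}
Let $n=1$. If $\kappa=0$, then $\phi''=0$ by \eqref{eq:out}, so $\phi=0$. If $\kappa>0$, we reduce to $\kappa=\beta=1$ and $Y=[0,\infty)$ by reflection, complex conjugation and scaling. These operations divide $\im z$ by $(\kappa\beta^2)^{1/3}$. Then $\phi''$ is a multiple of $\Ai(e^{i\pi/6}(y-z))$, and the eigenvalues are the zeros of \eqref{eq:wasow}. By a theorem of Wasow \cite{Wa53}, see also \cite[Appendix A]{AH21}, all these zeros have negative imaginary part.

Let $n\ge2$, and put $\Theta=y^2\phi''-N\phi$. Then
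\[
\cP\phi=i\kappa\phi''''-z\phi''+\beta y^{n-2}\Theta .
\]
Suppose that $\phi$ is smooth and satisfies \eqref{eq:decay} and the no-slip condition. Integration by parts gives
\[
\int\phi''\bar\Theta=\int y^2|\phi''|^2+N|\phi'|^2=:\mathcal E(\phi)
\]
and, when $\kappa>0$, $\re\int\phi''''\bar\Theta=-\n{y\phi'''}^2-(N-1)\n{\phi''}^2$. There are no boundary terms, since at $0$ each contains a factor $y$, $\phi$ or $\phi'$. Hence
\begin{equation}\label{eq:arnold}
-\im\int\cP\phi\,\bar\Theta=\im z\ \mathcal E(\phi)+\kappa\big(\n{y\phi'''}^2+(N-1)\n{\phi''}^2\big).
\end{equation}
As $N\ge2$, this proves the result if $\kappa>0$ or $\im z>0$.

There remains the case $\kappa=0$, $z\in\R\setminus\{0\}$. Pair $\phi''=V''\phi\,(V-i0)^{-1}$ with $\bar\phi$. The imaginary part gives $\sum V''|\phi|^2/|V'|=0$, where the sum is over the zeros of $V$ in $Y$. At these zeros $V''$ has the sign of $z$, so $\phi$ vanishes there. If there is a zero $y_0$, let $J$ be the half-line from $y_0$ that does not contain $0$. Otherwise let $J=Y$. On $J$ we have $V''/V\ge0$, so $|\phi|^2$ is convex. It tends to $0$ at both ends of $J$, so it vanishes on $J$, and Remark \ref{rem:uc} concludes.
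\end{proof}

\subsection{Existence of eigenvalues}\label{sec:exist}

Take $\kappa=1$. We first construct bases of $\cS^\pm(z)$. Let $r$ be large, $|z|\le2r$ and $L=L_0r^{1/n}$, with $L_0$ so large that Lemma \ref{lem:neck} applies to $\cP$ on $(L,\infty)$. Choose smooth functions on $[L,\infty)$, supported in $[L,L+1]$, with $(\phi,\phi')(L)=(1,0)$ and $(0,1)$. Correct them by the Lax--Milgram lemma in the completion of $C_c^\infty(L,\infty)$ for $\n\cdot_*$. This yields a basis of $\cS^+(z)$ with these data at $L$, holomorphic in $z$. Its norms in $H^2(L,L+1)$, and hence its $3$-jets at $L$, are bounded by a power of $r$. We define a basis of $\cS^-(z)$ in the same way at $-L$.

Let $F_r(z)$ be the Wronskian of the four basis elements if $Y=\R$. If $Y$ is a half-line, let it be the determinant of the values $(\phi,\phi')(0)$ of the two relevant ones. The zeros of $F_r$ are the eigenvalues of \eqref{eq:model} in $|z|<2r$. We define the multiplicity of an eigenvalue as its order as a zero, which does not depend on the choice of holomorphic bases. The eigenvalues are isolated, since $F_r(i)\ne0$ by Proposition \ref{prop:stable}.

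\begin{proposition}\label{prop:infinite}
The problem \eqref{eq:model} has infinitely many eigenvalues.
\end{proposition}

\begin{proof}
For $n=1$, the function \eqref{eq:wasow} is entire of order $3/2$, so it has infinitely many zeros. Let $n\ge2$ and $\varrho=\frac12+\frac1n$. By reflection we may assume that $Y\supset[0,\infty)$. Suppose that there are finitely many eigenvalues, and let $p$ be the monic polynomial with these zeros and multiplicities.

On $[-L,L]$ the coefficients of $\cP$ are $\cO(r)$. Gronwall's lemma for $(r^{-j/2}\phi^{(j)})_{j\le3}$ shows that jets grow at most by a factor $e^{Cr^\varrho}$ there. So $|F_r|\le e^{Cr^\varrho}$. Fixed bases of $\cS^\pm(i)$ have bounded data at $\pm L$ by \eqref{eq:decay}, and comparing with them gives $|F_r(i)|\ge1/C$. Harnack's inequality for $Cr^\varrho-\log|F_r/p|$ now gives $|F_r/p|\ge e^{-C'r^\varrho}$ for $|z|\le r$.

Let $g\in C_c^\infty(1,2)$. When $z$ is not an eigenvalue, let $\phi_z$ be the admissible solution of $\cP\phi=g''$. On $y\ge0$ it is the sum of an element of $\cS^+(z)$ and of the solution vanishing for $y\ge2$, which is entire in $z$. If $Y=\R$, it belongs to $\cS^-(z)$ on $y\le0$. Cramer's rule at $y=0$ gives two facts.

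First, $p(z)\phi_z'$ is entire in $z$ and is $\cO(e^{C|z|^\varrho})$, locally uniformly in $y$. Second, the coefficients of the principal parts of $\phi_z$ lie in a finite-dimensional space $\mathcal F$ independent of $g$. Indeed, on each half-line they are combinations of finitely many $z$-derivatives of the basis elements at the eigenvalues.

We have $|\int g''\bar\Theta|\le\mathcal E(g)^{1/2}\mathcal E(\phi)^{1/2}$, so \eqref{eq:arnold} gives $\n{\phi_z'}\le C/\im z$ on $\HH$. For $n=2$ we also have
\[
\re\int\cP\phi\,\bar\phi=\re z\,\n{\phi'}^2-\beta\n{y\phi'}^2-\beta\n\phi^2,
\]
so that $\n{\phi_z'}\le C/|\re z|$ when $\beta\re z<0$.

Let $\chi$ be a test function. The entire function $p(z)\int\phi_z'\chi$ has order at most $\varrho$. It is polynomially bounded outside a sector of opening $\pi$ if $n\ge3$, and of opening $\pi/2$ if $n=2$. In both cases the opening is less than $\pi/\varrho$, so it is a polynomial by the Phragm\'en--Lindel\"of principle. Thus $\int\phi_z'\chi$ is rational. It vanishes at infinity, so it is the sum of its principal parts. Therefore $\phi_i\in\mathcal F+\CC$ for every $g$. This is absurd, because $g\mapsto\phi_i$ is linear and injective.
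\end{proof}

\section{Eigenvalues near thresholds}\label{sec:threshold}

Let $c_0\in\cT\setminus\cR$, and let $n,\theta,\Omega_\epsilon$ be as in Theorem \ref{thm:limit}. The points of $U^{-1}(c_0)$ are isolated, so this set and $Z=Z(c_0)$ are finite. We show that a solution is controlled by its restrictions to very small neighbourhoods of $Z$, and then compare these restrictions with the models.

\subsection{Reduction to the inner scale}

For $x\in Z$ and $\epsilon>0$, put
\[
\ell_x=|c-c_0|^{1/n_x}+\nu^{1/(n_x+2)},\qquad\phi_x(y)=\ell_x^{-1/2}\psi(x+\ell_xy).
\]
This rescaling preserves the $L^2$ norm of the first derivative. It turns \eqref{eq:os} into the same equation with data
\[
\hat U(y)=\frac{U(x+\ell_xy)-c_0}{\ell_x^{n_x}},\qquad\hat c=\frac{c-c_0}{\ell_x^{n_x}},\qquad\hat\nu=\frac\nu{\ell_x^{n_x+2}},\qquad\hat\alpha=\alpha\ell_x .
\]
As $\ell_x\to0$, $\hat U$ tends to the monomial of \eqref{eq:model} in $C^\infty_{\rm loc}$. With $\theta_x=n_x/(n_x+2)$, we have for $c\in\Omega_\epsilon$
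\begin{equation}\label{eq:scaled}
|\hat c|^{1/n_x}+\hat\nu^{1/(n_x+2)}=1,\qquad\im\hat c\ge-M\nu^{\theta-\theta_x}\hat\nu^{\theta_x}\ge-M\hat\nu^{1/3}.
\end{equation}

A \emph{piecewise solution} is a solution of $P\psi=0$ on $[a,b]\setminus Z$ that satisfies the no-slip condition at the endpoints not in $Z$. Its norms are computed piece by piece. It is \emph{matched} at $x\in Z$ if it is smooth across $x$ or, when $x$ is an endpoint, if it satisfies the no-slip condition there. Given $L>0$, let $m_x(\psi)$ be the $H^1$ norm of $\phi_x$ on the part of its domain where $0<|y|<3L$.

\begin{proposition}\label{prop:core}
There are $L,C,\delta,\epsilon_0>0$ such that, for $\epsilon<\epsilon_0$ and $c\in\Omega_\epsilon$, every piecewise solution satisfies
\[
\n\psi_{H^1}\le C\sum_{x\in Z}m_x(\psi).
\]
\end{proposition}

\begin{proof}
Choose $L$ large and $r$ small so that the following holds on each side of each $x\in Z$, once $\ell_x$ is small. After a translation and possibly a reflection, Lemma \ref{lem:neck} applies at distances between $L\ell_x/2$ and $3r$ from $x$. Also $U\ne c_0$ at distances in $(0,3r]$, and $|\re(\hat U-\hat c)|\ge1$ for $L/2\le|y|\le3L$.

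If the proposition fails, there are piecewise solutions $\psi_k$ with $(\epsilon_k,c_k)\to(0,c_0)$, $\n{\psi_k}_{H^1}=1$ and $m_x(\psi_k)\to0$ for all $x\in Z$. Their one-sided values on $Z$ tend to $0$. So any weak limit lies in $H_0^1(a,b)$ and vanishes on $Z$. It is outgoing by Lemma \ref{lem:compact}, hence zero because $c_0\notin\cR$. Thus $\psi_k\to0$ in $L^2$ and, by the same lemma, in $H^1$ on compact subsets of $[a,b]\setminus Z$.

Consider one side of a point of $Z$, say the right side of the point $0$, and let $\ell=\ell_0$. Let $\chi$ be supported in $[L\ell,2r]$ and equal to $1$ on $[2L\ell,r]$, with transitions given by fixed functions of $x/\ell$ and of $x$. Lemma \ref{lem:neck} gives
\[
\n{(\chi\psi_k)'}^2\le C\Big|\int[P,\chi]\psi_k\ \chi\bar\psi_k\ x^{-n_0}\dd x\Big| .
\]
The integrand is supported in $[L\ell,2L\ell]\cup[r,2r]$. The integral over the first interval is invariant under the rescaling. It is therefore at most $C\n{\phi_0}_{H^3(L,2L)}^2\le Cm_0(\psi_k)^2$, by \eqref{eq:ell}. Likewise, the integral over the second is at most $C\n{\psi_k}^2_{H^1(r/2,3r)}$. Both tend to $0$. Since $\n{\psi_k'}_{L^2(0,3L\ell)}\le m_0(\psi_k)$, we conclude that $\n{\psi_k}_{H^1}\to0$, a contradiction.
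\end{proof}

\begin{lemma}\label{lem:vanish}
Let $\epsilon_k\to0$ and $c_k\to c_0$ with $c_k\in\Omega_{\epsilon_k}$. Let $\psi_k$ be piecewise solutions with $\sum_{x\in Z}m_x(\psi_k)$ bounded, all matched at some $x\in Z$. If $n_x<n$, or if $|c_k-c_0|/\nu_k^\theta\to\infty$, then $m_x(\psi_k)\to0$.
\end{lemma}

\begin{proof}
It suffices to prove this along a subsequence of any given subsequence. So we may assume that $(\hat\nu_k,\hat c_k)\to(\kappa,z)$, which is not $(0,0)$ by \eqref{eq:scaled}. By assumption, $\theta_x<\theta$ or $\kappa=0$. In both cases \eqref{eq:scaled} gives $\im z\ge0$.

By Proposition \ref{prop:core}, the rescaled functions are bounded in $H^1_{\rm loc}$ and their derivatives are bounded in $L^2$. We may assume that they converge weakly to some $\phi$ with $\phi'\in L^2(Y)$. If $\kappa>0$, they solve regular differential equations with converging coefficients, so they converge in $C^\infty_{\rm loc}(Y)$. If $\kappa=0$, then $z\ne0$, and Lemma \ref{lem:compact} applies by \eqref{eq:scaled}. In both cases $\phi$ is an admissible solution of $\cP\phi=0$. So $\phi=0$ by Proposition \ref{prop:stable}, and the convergence is strong in $H^1_{\rm loc}(Y)$.
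\end{proof}

\subsection{Convergence of eigenvalues}

\begin{proof}[Proof of Theorem \ref{thm:limit}\textup{(iii)}]
The set $\Lambda$ is discrete, infinite and contained in $\{\im z<0\}$ by \S\ref{sec:model}. Write $c=c_0+\nu^\theta z$.

We claim first that, for $\delta$ and $\epsilon$ small, $z$ is uniformly bounded on $\Sigma_\epsilon\cap\Omega_\epsilon$. Otherwise there are eigenfunctions with $(\epsilon_k,c_k)\to(0,c_0)$ and $|z_k|\to\infty$. Normalized by $\sum_xm_x(\psi_k)=1$, they contradict Lemma \ref{lem:vanish}.

We now let $z$ range over an arbitrary compact set, using the results above with a correspondingly large $M$. Let $Z_*=\{x\in Z:n_x=n\}$. Let $s$ be the number of sides of points of $Z_*$: one for an endpoint and two for an interior point. The piecewise solutions that are matched on $Z\setminus Z_*$ form a space of dimension $2s$. To such a solution we associate the $s$ one-sided $3$-jets at $0$ of the functions
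\[
\ell^{-1/2}\psi(x+\ell y),\qquad x\in Z_*,\quad\ell=\nu^{1/(n+2)}=\ell_x/(1+|z|^{1/n}).
\]
These jets determine $\psi$. They form a $2s$-dimensional subspace $\mathcal V_\epsilon(z)\subset\CC^{4s}$, holomorphic in $z$. Let $\mathcal V_0(z)\subset\CC^{4s}$ be the direct sum of the spaces of jets of the corresponding $\cS^\pm(z)$. It also has dimension $2s$.

Let $(\epsilon_k,z_k)\to(0,z)$, and take vectors in $\mathcal V_{\epsilon_k}(z_k)$ that converge, with associated solutions $\psi_k$. By continuous dependence, the rescaled functions converge in $C^\infty_{\rm loc}$ on each half-line to solutions of the model equations. In particular $m_x(\psi_k)$ is bounded for $x\in Z_*$. The full sum $\sum_{x\in Z}m_x(\psi_k)$ is then bounded too. Indeed, if it tended to infinity along a subsequence, we could divide $\psi_k$ by it, and every term of the normalized sum would tend to $0$, by Lemma \ref{lem:vanish} for $x\notin Z_*$. Proposition \ref{prop:core} now shows that the limits have square integrable derivatives. So the limit vector lies in $\mathcal V_0(z)$.

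As the dimensions agree, $\mathcal V_\epsilon(z)\to\mathcal V_0(z)$ in the Grassmannian, locally uniformly in $z$. Near a given $z_0$, write these spaces as graphs over $\mathcal V_0(z_0)$. This provides holomorphic bases that converge uniformly.

Being matched on $Z_*$ is a fixed system of $2s$ linear conditions on $\CC^{4s}$. Consider its determinant in these bases. For $\epsilon=0$, it is the product of the model determinants of \S\ref{sec:exist}, up to a non-vanishing holomorphic factor. For $\epsilon>0$, it is $E_\epsilon(c_0+\nu^\theta z)$ up to such a factor, since both arise by eliminating unknowns from the full system of boundary and matching conditions.

By Hurwitz's theorem, the number of rescaled eigenvalues in a small disk around any $z_0$ is, for small $\epsilon$, the multiplicity of $z_0$ in $\Lambda$. Together with the first claim, this shows that $\Lambda\cap\{\im z>-M\}$ is bounded, hence finite, and gives the stated description of $\Sigma_\epsilon\cap\Omega_\epsilon$.
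\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:gap}]
Pairing \eqref{eq:os} with $\bar\psi$ gives
\[
c\big(\n{\psi'}^2+\alpha^2\n\psi^2\big)=-i\nu\n{\Delta\psi}^2+\cO(\n\psi_{H^1}^2).
\]
So $\Sigma_\epsilon\cap\{\im c\ge-1\}$ lies in a fixed compact set $K$. By Theorem \ref{thm:limit}(i) and (iii), each point of $\overline\HH\setminus\cR$ has a neighbourhood that misses $\Sigma_\epsilon\cap\overline\HH$ for small $\epsilon$. This proves (i).

For (ii), take $M$ large and such that no $\Lambda_x$ meets $\im z=-M$. Cover $K\cap\overline\HH$ by finitely many of the disks of Theorem \ref{thm:limit}. For small $\epsilon$, every eigenvalue with $\im c>-M\nu^{n/(n+2)}$ lies in one of the corresponding sets $\Omega_\epsilon$. Thresholds with a smaller exponent contribute no such eigenvalue, and the others give the stated limit. The formula for $n=1$ follows from the scaling in the proof of Proposition \ref{prop:stable}.
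\end{proof}

\section{Necessity of analyticity}\label{sec:necessary}

In this section $U$ is any smooth profile. For $c\in\HH$, put
\[
q=\sqrt{i\alpha(U-c)},\quad\re q>0,\qquad\Phi(c)=\int_a^bq\dd x=\int\sqrt{i\alpha(t-c)}\dd\mu(t).
\]
The function $\Phi$ governs the growth of $E_\epsilon$. We show that it continues across the real axis if $E_\epsilon$ has few zeros there. The following lemma is a form of the classical WKB approximation \cite{DR}.

\begin{lemma}\label{lem:growth}
As $\epsilon\to0$, the functions $\epsilon\log|E_\epsilon|$ are locally uniformly bounded above on $\CC$, and converge to $\re\Phi$ on $\HH$ outside a discrete set.
\end{lemma}

\begin{proof}
The upper bound is Gronwall's lemma for $(\epsilon^j\psi^{(j)})_{j\le3}$. Let $c\in\HH$ and $\omega=\Delta\psi$. Equation \eqref{eq:os} reads $\epsilon^2\omega''=(q^2+\epsilon^2\alpha^2)\omega-i\alpha U''\psi$. In the variables
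\[
y_1=\psi,\qquad y_2=\psi'-\epsilon^2\omega'/q^2,\qquad y_\pm=\epsilon\omega\pm\epsilon^2\omega'/q,
\]
it becomes
\[
y_1'=y_2+l_1(y_+,y_-),\quad y_2'=\Big(\alpha^2+\frac{U''}{U-c}\Big)y_1+l_2(y_+,y_-),\quad y_\pm'=\pm\frac q\epsilon y_\pm+l_\pm(y).
\]
Here the $l$'s are linear forms whose coefficients are smooth in $(x,\epsilon)$ up to $\epsilon=0$.

Let $m_{jk}$ be the $2\times2$ minors, in these variables, of the pair $(\epsilon^{-1}\psi_3,\epsilon^{-2}\psi_4)$, multiplied by $\exp(-\epsilon^{-1}\int_a^xq)$. They are bounded at $a$, where $m_{1+}=0$ and $m_{2+}=q(a)^{-2}$. They solve a linear system whose matrix is a bounded one plus $\epsilon^{-1}$ times a diagonal one. The diagonal entries are $0$ for $m_{1+}$ and $m_{2+}$, and $-q$ or $-2q$ for the four other minors.

Since $\re q>0$, all minors are bounded and those four are $\cO(\epsilon+e^{-(x-a)/(C\epsilon)})$. So $(m_{1+},m_{2+})$ converges to a solution of the first order Rayleigh system with a scalar multiple of the identity added to its matrix. The limit is thus $(u_c,u_c')$ times a non-vanishing function. Finally,
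\[
\epsilon^{-3}e^{-\Phi/\epsilon}E_\epsilon=\Big(m_{12}+\frac{m_{1+}-m_{1-}}{2q}\Big)(b),
\]
which tends to a non-zero multiple of $W(c)$. The zeros of $W$ are discrete in $\HH$, because $W(c)\to\alpha^{-1}\sinh(\alpha(b-a))$ as $c\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:necessary}]
Let $\mathbb D$ be the disk $|c-c_0|<\delta$, and take a sequence of $\epsilon$ realizing the lower limit. The functions $\epsilon\log|E_\epsilon|$ are subharmonic, locally uniformly bounded above, and do not tend to $-\infty$. So a subsequence converges in $L^1_{\rm loc}(\CC)$ \cite[Theorem 4.1.9]{Ho}. Their Laplacians are $2\pi\epsilon$ times the counting measures of $\Sigma_\epsilon$, so the limit is harmonic in $\mathbb D$. It equals $\re\Phi$ in $\mathbb D\cap\HH$. Hence $\Phi$ extends holomorphically to $\HH\cup\mathbb D$.

On $\HH$ we have $\Phi''(c)=\frac14\alpha^{1/2}\int(i(t-c))^{-3/2}\dd\mu(t)$. Since $\int_0^\infty s^{-1/2}(w+s)^{-3/2}\dd s=2/w$ for $\re w>0$, it follows that
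\[
\int\frac{\mathrm d\mu(t)}{t-c}=2i\alpha^{-1/2}\int_0^\infty s^{-1/2}\Phi''(c+is)\dd s .
\]
The right-hand side is holomorphic on $\HH\cup\mathbb D$. By Stieltjes inversion, $\mu$ has a real-analytic density on $\mathbb D\cap\R$.

If $c_0$ were a critical value, we would have $\mu([c_0-s,c_0+s])\ge s^{1/2}/C$ for small $s$, which is impossible. Suppose now that $U^{-1}(c_0)=\{x_0\}$. Near $c_0$, the density is $|(U^{-1})'|$ on the range of $U$ and zero outside it. So $x_0$ is an interior point, and $U^{-1}$, hence $U$, is analytic there.
\end{proof}

\section{Examples}\label{sec:examples}

We give profiles without resonances of every finite type, and then prove Theorem \ref{thm:flat}. Both use the following version of Rayleigh's criterion.

\begin{lemma}\label{lem:criterion}
Let $c\in\R$ with $U^{-1}(c)$ finite. Assume that $U^{-1}(c)=Z(c)$, or that $Z(c)=\emptyset$ and $U''$ has one strict sign on $U^{-1}(c)$. Then $c\notin\cR$.
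\end{lemma}

\begin{proof}
Let $\psi$ be as in the definition of $\cR$. It vanishes on $U^{-1}(c)$. In the second case, this follows by pairing the equation with $\bar\psi$, as in Proposition \ref{prop:stable}.

Let $J$ be a component of $(a,b)\setminus U^{-1}(c)$, and put $V=U-c$. Let $\chi_k\in C_c^\infty(J)$ be equal to $1$ at distance more than $1/k$ from $\partial J$, with $|\chi_k'|\le Ck$. For $u=\chi_k\psi$, integration by parts gives
\[
\int V^2|(u/V)'|^2+\alpha^2|u|^2=\int|u'|^2+\Big(\alpha^2+\frac{V''}V\Big)|u|^2=\int|\chi_k'\psi|^2 .
\]
The right-hand side tends to $0$ by Hardy's inequality, so $\psi=0$ on $J$.
\end{proof}

In particular, for a profile of finite type, Theorem \ref{thm:limit}(iii) always applies at the minimum and at the maximum of $U$.

\subsection{Monomial profiles}

Let $U=x^n$ on $[-1,1]$ with $n\ge2$. Lemma \ref{lem:criterion} excludes real resonances. For $c\in\HH$, write \eqref{eq:ray} as $x^{n-2}\Theta=c\Delta\psi$, where $\Theta=x^2\Delta\psi-n(n-1)\psi$. If $\psi\neq0$ vanishes at $\pm1$, then $\int\Delta\psi\,\bar\Theta>0$, so $c$ would be real. Thus $\cR=\emptyset$ for every $\alpha$. By Corollary \ref{cor:gap},
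\[
\max_{c\in\Sigma_\epsilon}\im c=-(\gamma_n+o(1))(\alpha R)^{-\frac n{n+2}},
\]
where $\gamma_n>0$ depends only on $n$.

For $n=2$, the Fourier transform turns \eqref{eq:model} into $-u''+2\xi^{-2}u-i\xi^2u=zu$ for $u=\xi^2\hat\phi$, with $u,\hat\phi\in L^2$. On each half-line this is a radial harmonic oscillator, with eigenvalues $(4k+5)e^{-i\pi/4}$, $k\ge0$. These are the classical centre modes of Poiseuille flow, and $\gamma_2=5/\sqrt2$.

\subsection{A profile with a flat point}

We use the first order formula of \cite[\S\S 5.4 and 7.1]{JW} in the following special case. Let $c\in\R$ satisfy (H1) and (H2), and let $U$ be affine near $U^{-1}(c)$, so that $U''/(U-c)$ is smooth. Let $\psi\ne0$ solve $\Delta\psi=U''\psi/(U-c)$ with $\psi(a)=\psi(b)=0$. Assume that
\[
\mathcal I=\int_a^b\frac{U''\psi^2}{(U-c)^2}\dd x\ne0 .
\]
Differentiating the equation of $u_c$ in $c$ gives $W'(c)\psi'(a)\psi'(b)=-\mathcal I$, so the resonance $c$ is simple. The formula states that $\Sigma_\epsilon$ contains a point
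\begin{equation}\label{eq:first}
c(\epsilon)=c-\frac\epsilon{\mathcal I}\Big(\frac{\psi'(a)^2}{q(a)}+\frac{\psi'(b)^2}{q(b)}\Big)+\cO(\epsilon^2),
\end{equation}
where $q=\sqrt{i\alpha(U-c)}$ and $\re q>0$. Suppose that $\psi$ is real, $\mathcal I>0$ and $c<\min(U(a),U(b))$. Then $q(a)$ and $q(b)$ have argument $\pi/4$, so $\im c(\epsilon)>0$ for all small $\epsilon$.

\begin{proof}[Proof of Theorem \ref{thm:flat}]
Let $\mathcal C$ be the set of even convex functions in $C^\infty([-1,1])$ that vanish to infinite order at $0$. It is closed, hence a Baire space. Let $\mathcal G\subset\mathcal C$ be defined by $U''>0$ off $0$. It is a $G_\delta$ set, and it is dense because $U+tU_0\in\mathcal G$ for $U\in\mathcal C$, $U_0\in\mathcal G$ and $t>0$.

Every $U\in\mathcal G$ has $\cR=\emptyset$. For real $c$ this is Lemma \ref{lem:criterion}. For $c\in\HH$ it follows from Rayleigh's identity $\int U''|\psi|^2/|U-c|^2=0$.

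Let $\mathcal U_m$ be the set of $U\in\mathcal C$ such that $\Sigma_\epsilon\cap\HH\ne\emptyset$ for some $\epsilon<1/m$. It is open by Hurwitz's theorem. By Baire's theorem, it remains to show that it is dense.

By cutting off $U''$ near $0$, any element of $\mathcal C$ can be approximated by a $U\in\mathcal C$ that vanishes on some $[-r,r]$ with $0<r<1$. Fix such a $U$ and let $0<w<r/8$. Take $V\in\mathcal C$ such that $V''|_{[0,1]}$ has integral $1$ and is supported in $[r/4,r/4+w]$. Then $0\le V\le w$ on the support of $V''$, and $V(r)>r/2$.

For $t>0$ and $s\in[2w,r/2]$, put $U_t=U+tV$ and $c=ts$. Then $c<U_t(\pm1)$. The level $c$ is reached at two points of $(-r,r)$, near which $U_t$ is affine and non-constant. Consider on $H_0^1(0,1)$ the form
\[
\mathfrak q_s(\psi)=\int_0^1|\psi'|^2+\Big(\alpha^2+\frac{V''}{V-s}+\frac{U''}{U_t-c}\Big)|\psi|^2\dd x .
\]
Its potential is $\alpha^2+U_t''/(U_t-c)$ and depends continuously on $s$. The last fraction is non-negative and vanishes on $[0,r]$.

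For $s=r/2$, the inequality $|\psi(x)|^2\le x\n{\psi'}^2$ bounds the negative term by $\frac{r/4+w}{r/2-w}\n{\psi'}^2$. So $\mathfrak q_{r/2}$ is positive definite. For $s=2w$, test the form on a fixed function in $C_c^\infty(0,r)$ equal to $1$ on $[r/4,3r/8]$. The result is at most $C(r,\alpha)-1/(2w)$. We fix $w$, independently of $t$, so that this is negative.

The lowest eigenvalue of $\mathfrak q_s$ then vanishes for some $s$. The odd extension $\psi$ of the positive ground state is a real solution of $\Delta\psi=U_t''\psi/(U_t-c)$ with $\psi(\pm1)=0$, and $\mathcal I>0$. By \eqref{eq:first}, $U_t\in\mathcal U_m$ for all $t>0$ and all $m$. Letting $t\to0$ proves density.
\end{proof}

\end{document}
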